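\documentclass[11pt]{article}

\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcal}{\mathcal}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\om}{\omega}

\begin{document}

\title{A short nonexistence proof for three-phase Golay triads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Avis and Jedwab proved that the length of a 3-phase Golay sequence triad cannot be congruent to 4 modulo~6.
We prove this theorem in a few lines, by comparing the values of the three generating polynomials at $-1$ and at~$-e^{2\pi i/3}$.
The proof needs neither periodic autocorrelations nor any structural result about the elements of a triad.
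The corresponding result for array triads follows at once.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Pairs of sequences whose autocorrelations cancel originate in Golay's work on infrared spectrometry~\cite{golay}, and a basic problem is to determine their possible lengths.
Over the alphabet $\{1,-1\}$, all lengths $2^a10^b26^c$ occur~\cite{turyn}, whereas no length having a prime factor congruent to 3 modulo~4 occurs~\cite{eks}.
This paper concerns the corresponding problem for three sequences over the cube roots of unity.

Write $\om = e^{2\pi i/3}$.
A \emph{$3$-phase sequence of length~$s$} is a sequence $\mcal{X}=(X_i)$ having $X_i \in \{1,\om,\om^2\}$ for $0 \le i < s$, and $X_i=0$ for all other integers~$i$.
Its \emph{aperiodic autocorrelation} at the integer shift $u$ is
\[
C_{\mcal{X}}(u) = \sum_i X_i \conj{X_{i+u}}.
\]
Three such sequences $\mcal{A},\mcal{B},\mcal{C}$ of the same length form a \emph{Golay sequence triad} when
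\[
C_{\mcal{A}}(u) + C_{\mcal{B}}(u) + C_{\mcal{C}}(u) = 0 \quad \mbox{for every $u \ne 0$}.
\]

Frank~\cite{frank} found triads of lengths 3 and~5, and showed how to triple the length of a triad.
Avis and Jedwab~\cite{avis-jedwab} determined by computer that the only lengths up to 24 admitting no triad are 4, 10, 16 and~22, and proved that every length congruent to 4 modulo~6 is impossible.
Theirs is the only earlier proof known to us. It combines three auxiliary results:
\begin{enumerate}
\item
the symmetry $A_iB_iC_i = A_{s-1-i}B_{s-1-i}C_{s-1-i}$, obtained by multiplying together the autocorrelation terms at each shift and then using induction on the shift \cite[Proposition~3]{avis-jedwab};
\item
a formula modulo~9 for the squared modulus of a difference of two sums of cube roots of unity, in terms of the products of the summands \cite[Lemma~6]{avis-jedwab};
\item
a resulting constraint on the products of the even-indexed and odd-indexed elements of a periodic Golay triad \cite[Proposition~5]{avis-jedwab}.
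\end{enumerate}

We shall give a proof that quotes none of these.
We keep one idea of Avis and Jedwab, which underlies results 2 and~3: a congruence for the alternating sums of the three sequences singles out exactly two of them.
Our new observation is that the same count holds when $-1$ is replaced by~$-\om$, and that the two counts contradict each other.
This makes result~1 unnecessary.
There is then no need to convert sums into products, and what remains of results 2 and~3 is the fact that a nonzero square modulo~3 equals~1.

In \cref{sec:sequences}, we recall the polynomial form of the Golay property.
In \cref{sec:nonexistence}, we prove the nonexistence theorem, and in \cref{sec:arrays} we carry it over to arrays.
In \cref{sec:open}, we note two questions that the argument does not settle.

\section{Golay sequence triads}
\label{sec:sequences}
In this section, we derive the only property of a triad that we shall use. The identity is standard; its counterpart for pairs is the starting point of~\cite{eks}, for example.

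The \emph{generating polynomial} of a sequence $\mcal{X}=(X_i)$ is $X(z) = \sum_i X_i z^i$.
When $|z|=1$, we have
\[
|X(z)|^2 = \sum_{i,j} X_i \conj{X_j}\, z^{i-j} = \sum_u C_{\mcal{X}}(u)\, z^{-u}.
\]
Sum this over the members $\mcal{A},\mcal{B},\mcal{C}$ of a Golay sequence triad of length~$s$.
Only the terms with $u=0$ survive, and each of these equals~$s$, so
\begin{equation}
\label{eqn:flat}
|A(z)|^2 + |B(z)|^2 + |C(z)|^2 = 3s \quad \mbox{whenever $|z|=1$}.
\end{equation}

\section{Nonexistence for lengths $s \equiv 4 \pmod{6}$}
\label{sec:nonexistence}
In this section, we prove the following theorem from the cases $z=-1$ and $z=-\om$ of~\eqref{eqn:flat}.

\begin{theorem}[{Avis and Jedwab \cite[Theorem~4]{avis-jedwab}}]
\label{thm:main}
The length of a $3$-phase Golay sequence triad is never congruent to $4$ modulo~$6$.
\end{theorem}

We use the classical device of working in $\Z[\om]$ modulo $\lambda = 1-\om$, where $|\lambda|^2=3$.
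This amounts to replacing $\om$ by~$1$ and reducing integers modulo~3.
Since $\conj{\om} = \om^2$ is also replaced by~$1$, each $y \in \Z[\om]$ satisfies $|y|^2 \equiv y^2 \pmod{\lambda}$.

\begin{proof}[Proof of \cref{thm:main}]
Suppose that $A,B,C$ are the generating polynomials of a triad of length $s = 6k+4$. All congruences below are modulo~$\lambda$.

Let $z \in \{-1,-\om\}$, so that $z \equiv -1$.
Because $s$ is even, each of $A(z), B(z), C(z)$ is congruent to $\sum_{i=0}^{s-1}(-1)^i = 0$.
The three quotients
\[
A(z)/\lambda, \qquad B(z)/\lambda, \qquad C(z)/\lambda
\]
therefore lie in $\Z[\om]$, and by \eqref{eqn:flat} their squared moduli sum to $s \equiv 1$.
Each quotient not congruent to~$0$ contributes $(\pm 1)^2 = 1$ to this sum modulo~$\lambda$, so exactly two of the three quotients are congruent to~$0$.

This holds for both values of~$z$, so some $X \in \{A,B,C\}$ satisfies $X(-1)/\lambda \equiv X(-\om)/\lambda \equiv 0$.
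But $(1-\om^i)/\lambda = 1+\om+\dots+\om^{i-1} \equiv i$, and hence
\[
\frac{X(-1)-X(-\om)}{\lambda}
 = \sum_{i=0}^{s-1} (-1)^i X_i \, \frac{1-\om^i}{\lambda}
 \equiv \sum_{i=0}^{s-1} (-1)^i\, i
 = -\frac{s}{2} \not\equiv 0,
\]
a contradiction.
\end{proof}

The proof shows more than \cref{thm:main} states: when $s \equiv 4 \pmod{6}$, no three 3-phase sequences of length~$s$ satisfy the equation in \eqref{eqn:flat} even at the two points $-1$ and~$-\om$.
The point $-1$ alone would not suffice, as the following example shows.

\begin{example}
The periodic Golay triad of length~$4$ given in \cite[Section~3]{avis-jedwab} has generating polynomials
\[
A(z) = B(z) = (1+z)(1+\om z^2), \qquad C(z) = (1+\om z)(1+z^2).
\]
At $z=-1$ the three quotients are $0,0,2$, whose squared moduli have the required sum~$4$.
At $z=-\om$ they are $2,2,1$, whose squared moduli sum to~$9$.
\end{example}

\section{Golay array triads}
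\label{sec:arrays}
In this section, we recover the multi-dimensional form of \cref{thm:main}.

A \emph{$3$-phase $s_1 \times \dots \times s_r$ Golay array triad} is defined as in \cref{sec:intro}, except that the index $i$ and the shift $u$ now lie in~$\Z^r$, and the range $0 \le i < s$ is replaced by $0 \le i_k < s_k$ for each~$k$.
The substitution used below is the polynomial form of the projection mapping of \cite{jedwab-parker} and~\cite{avis-jedwab}.

\begin{corollary}[{Avis and Jedwab \cite[Corollary~12]{avis-jedwab}}]
If a $3$-phase $s_1 \times \dots \times s_r$ Golay array triad exists, then $s_1 \cdots s_r \not\equiv 4 \pmod{6}$.
\end{corollary}

\begin{proof}
Put $s = s_1 \cdots s_r$, and associate with each array $(X_i)$ of the triad the polynomial $\sum_i X_i z_1^{i_1} \cdots z_r^{i_r}$.
Expanding as in \cref{sec:sequences} shows that the squared moduli of these three polynomials sum to $3s$ whenever $|z_1| = \dots = |z_r| = 1$.
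Now substitute $(z_1,z_2,\dots,z_r) = (z, z^{s_1}, \dots, z^{s_1 \cdots s_{r-1}})$.
The exponent $i_1 + s_1 i_2 + \dots + s_1 \cdots s_{r-1} i_r$ takes each of the values $0,1,\dots,s-1$ exactly once, so we obtain the generating polynomials of three 3-phase sequences of length~$s$ satisfying~\eqref{eqn:flat}.
By the proof of \cref{thm:main}, this is impossible when $s \equiv 4 \pmod{6}$.
\end{proof}

\section{Open questions}
\label{sec:open}
In this section, we indicate the limits of the argument.
For odd~$s$, the values at $-1$ and $-\om$ are not divisible by~$\lambda$.
For $s \equiv 2 \pmod{6}$, just one quotient is congruent to $0$ at each point, so no polynomial need be selected twice.
For $s \equiv 0 \pmod{6}$, the difference $-s/2$ vanishes modulo~$\lambda$.
The argument therefore excludes no further lengths, and we have not settled either of the following questions from \cite[Section~6]{avis-jedwab}.
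\begin{enumerate}
\item[Q1.]
Is every length permitted by \cref{thm:main} attained by some 3-phase Golay sequence triad?
\item[Q2.]
Can an individual side length $s_k$ of a 3-phase Golay array triad be congruent to 4 modulo~6?
\end{enumerate}

\end{document}
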